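\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\haus}{d_{\mathrm{H}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textsc{Fermat Distance-to-Measure:\\ Lipschitz Stability and Exact Minimax Rates}}
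\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fermat distance-to-measure of Taupin and Chazal is a variant of the Fermat distance that makes sense for measures without a density.
For a measure of intrinsic dimension at most $b$ in $\RR^d$, they showed that it can be estimated from $n$ samples with error of order $d\log(n)\,n^{-1/(2b)}$, and they left the optimal rate open.
We determine this rate for every $b\ge1$.
It is $(\log(n)/n)^{1/b}+n^{-1/2}$ in uniform norm and $n^{-1/b}+n^{-1/2}$ for a fixed pair of endpoints.
Both rates are attained by the empirical estimator, with constants that do not depend on $d$.
The main step is to prove that the metric is a Lipschitz function of its domain in Hausdorff distance, with no regularity assumption on the domain or on the measure. The previous bound was H\"older with exponent $1/2$.
\end{abstract}

\section{Introduction}

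Density-driven metrics measure a path by integrating along it a weight that is small where data are abundant.
The best known is the Fermat distance, whose weight is a negative power of the density and which arises as a limit of shortest-path distances on random samples~\cite{HDH,GJS}.
Taupin and Chazal~\cite{TC} proposed to use as weight a power of the distance-to-measure (DTM) of~\cite{CCM}.
Their \emph{Fermat distance-to-measure} (FDTM) between $x$ and $y$ is
\begin{align*}
    D_\mu(x,y)=\inf_\gamma\int_\gamma d_\mu^q~,
\end{align*}
where $d_\mu$ is the DTM of the probability measure $\mu$, and $\gamma$ ranges over the paths from $x$ to $y$ that turn only within the support of $\mu$.
The main theorem of~\cite{TC} concerns measures on $\RR^d$ that give mass at least of order $r^b$ to balls of radius $r$ centered on their support.
It states that the FDTM of the empirical measure converges uniformly at rate $d\log(n)\,n^{-1/(2b)}$.
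The same paper gives a minimax lower bound of order $n^{-1/b}\vee n^{-1/2}$.
These two bounds differ by a power of $n$ for every $b>1$, and the optimal rate is left there as an open question.

The loss comes from a stability estimate that involves the square root of the Hausdorff distance between the support and the sample.
Linear estimates are known for other shortest-path metrics when the domain is regular.
Following the analysis of Isomap in~\cite{BSLT}, it was observed in~\cite{AB,AJP} that first-order errors nearly cancel when one moves the vertices of a polygon inscribed in a curve of bounded curvature.
Taupin~\cite{T} used this to estimate conformal metrics at rate $(\log(n)/n)^{1/b}$, for paths confined to a set of positive reach and a Lipschitz weight bounded away from zero.
This is the result closest to ours, but it concerns a different metric, and its constants blow up as the reach goes to zero.
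Faster rates are available for the intrinsic metric of a smooth submanifold~\cite{AC,ABL}.

In this paper we prove a linear estimate for the FDTM on arbitrary closed domains, and we deduce the exact minimax rates, logarithmic factors included.
The starting point is that a chord is always an admissible path. This alone controls the total curvature of an optimal polygon, whatever the domain.
Our upper bounds also remove from the theorem of~\cite{TC} the factor $d$, the connectedness of the support and the restriction on the mass parameter. For a range of exponents that we identify exactly, they need no lower bound on the DTM either.

Section~\ref{sec:overview} recalls the definitions and states the results.
Section~\ref{sec:stability} studies optimal polygons and proves the stability theorems.
Section~\ref{sec:estimation} proves the upper and lower bounds for estimation.
The proofs of the more technical lemmas are in the appendices.

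\section{Definitions and Overview of the Results}
\label{sec:overview}

We keep the setting of~\cite{TC}.
Throughout, $K\subset\RR^d$ is a compact convex set of diameter $\Delta>0$, and $\cM_K$ is the set of probability measures supported in $K$.
A \emph{domain} is a nonempty closed subset of $K$.
We write $\cB(x,r)$ for an open Euclidean ball, $\haus$ for the Hausdorff distance, and $\|\cdot\|_{\infty,K}$ for the supremum norm over $K$ or $K\times K$.

\subsection{The Fermat Distance-to-Measure Metric}

Fix $m\in(0,1]$, $p\ge1$ and $q>0$. The DTM of $\mu\in\cM_K$ is the function
\begin{align*}
    d_\mu(x)=\left(\frac1m\int_0^m\delta_{\mu,u}(x)^p\dd u\right)^{1/p},
    \qquad\text{where}\qquad
    \delta_{\mu,u}(x)=\inf\{r>0:\mu(\cB(x,r))>u\}~.
\end{align*}
It is at most $\Delta$ on $K$. It is $1$-Lipschitz and satisfies $\|d_\mu-d_\nu\|_\infty\le m^{-1/p}W_p(\mu,\nu)$, where $W_p$ is the Wasserstein distance; see~\cite{CCM,TC}.

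\begin{definition}[FDTM, \cite{TC}]
Let $F$ be a domain. A rectifiable path $\gamma$ is \emph{admissible} for $F$ if it moves in a constant direction on every open time interval that it spends outside $F$.
Its \emph{cost} is the arc length integral $D_\mu(\gamma)=\int_\gamma d_\mu^q$.
For $x,y\in K$, $D_{\mu,F}(x,y)$ is the infimum of the costs of admissible paths from $x$ to $y$.
We abbreviate $D_{\mu,\supp(\mu)}$ to $D_\mu$.
\end{definition}

The Euclidean length of $\gamma$ is denoted $|\gamma|$, and $[x_0,\dots,x_N]$ is the polygonal path, or \emph{polygon}, with vertices $x_0,\dots,x_N$.
A polygon is admissible as soon as its interior vertices $x_1,\dots,x_{N-1}$ lie in $F$.
In particular segments are admissible, so $D_{\mu,F}\le\Delta^{q+1}$ on $K\times K$.
Enlarging $F$ can only decrease $D_{\mu,F}$.
Since $D_{\mu,F}(x,x)=0$, endpoints are assumed to be distinct in all proofs.

\subsection{Overview of the Results}

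\subsubsection{Stability of the FDTM.}

Theorem~9 of~\cite{TC} bounds the effect of a change of domain by a multiple of $\Delta^{q+1/2}\sqrt{\haus(F,G)}$, and requires a lower bound on $d_\mu$ when $q<1$.
Our first result removes both the square root and this requirement.

\begin{theorem}[Lipschitz stability with respect to the domain]
\label{thm:domain}
Let $\mu\in\cM_K$ and let $F,G$ be two domains. Then
\begin{align*}
    \|D_{\mu,F}-D_{\mu,G}\|_{\infty,K}\le\frac{C\Delta^q}{m^2}\,\haus(F,G)~,
\end{align*}
where $C$ depends only on $q$.
\end{theorem}

For fixed endpoints, the Hausdorff distance can be replaced with an average.
The averaging measure does not depend on $G$, which is what makes the next statement useful when $G$ is random.

\begin{theorem}[Averaged stability with respect to the domain]
\label{thm:averaged}
Let $\mu\in\cM_K$, let $F$ be a domain, $x,y\in K$ and $0<t\le\Delta$.
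There is a finitely supported probability measure $\pi$ on $F$ such that, for every domain $G$,
\begin{align*}
    D_{\mu,G}(x,y)\le D_{\mu,F}(x,y)+\frac{C\Delta^q}{m^2}\left(t+\frac1t\int\dist(z,G)^2\,\pi(\mathrm{d}z)\right),
\end{align*}
where $C$ depends only on $q$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:stab}, together with refined bounds for a change of measure (Theorem~\ref{thm:measure}).

\subsubsection{Empirical FDTM.}

Let $X_1,\dots,X_n$ be independent samples from $\mu$, let $\XX_n=\{X_1,\dots,X_n\}$, and let $\hat\mu_n$ be the empirical measure.
The estimator is the empirical FDTM $D_{\hat\mu_n}=D_{\hat\mu_n,\XX_n}$ of~\cite{TC}, which has no tuning parameter.
Given $a>0$ and $b\ge1$, the measure $\mu$ is \emph{$(a,b)$-standard} if
\begin{align*}
    \mu(\cB(x,r))\ge\min(1,ar^b)\qquad\text{for all }x\in\supp(\mu)\text{ and }r>0~.
\end{align*}

\begin{theorem}[Convergence of the empirical FDTM]
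\label{thm:upper}
Let $\mu\in\cM_K$ be $(a,b)$-standard and let $n\ge3$. Define $\rho_n$ in any one of the following ways.
\begin{enumerate}[(i)]
    \item If $\min d_\mu\ge\sigma>0$, one may take $\rho_n=(\Delta/\sigma)^{(p-q)\vee0}\,n^{-1/2}$.
    \item If $p<q+1$, one may take $\rho_n=n^{-1/2}$.
    \item If $p\ge q+1$, one may take $\rho_n=n^{-\theta/2}$ for any $0<\theta<(q+1)/p$.
\end{enumerate}
Then
\begin{align}
    \label{eq:upper_unif}
    \EE\big[\|D_\mu-D_{\hat\mu_n}\|_{\infty,K}\big]
    &\le\frac{C\Delta^q}{m^2}\left(\Big(\frac{\log n}{an}\Big)^{1/b}+\frac{\Delta}{m}\,\rho_n\right),\\
    \label{eq:upper_point}
    \sup_{x,y\in K}\EE\big[|D_\mu(x,y)-D_{\hat\mu_n}(x,y)|\big]
    &\le\frac{C\Delta^q}{m^2}\left(\Big(\frac{1}{an}\Big)^{1/b}+\frac{\Delta}{m}\,\rho_n\right),
\end{align}
where $C$ depends only on $p$ and $q$, and on $\theta$ in case (iii).
\end{theorem}

Let $\cM_{K,a,b,\sigma}$ be the model of~\cite{TC}. It consists of the $(a,b)$-standard measures $\mu\in\cM_K$ that have connected support and satisfy $\min d_\mu\ge\sigma$.
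For this model and for $m\le\frac12$, Theorem~10 of~\cite{TC} bounds the left-hand side of~\eqref{eq:upper_unif} by a multiple of $d\log(n)\,n^{-1/(2b)}$.
Case (i) covers the whole model.
It doubles the exponent of $n$ when $b\ge2$, and it gives the parametric rate when $b<2$.

\subsubsection{Minimax lower bound.}

No estimator improves on either rate.

\begin{theorem}[Minimax lower bound]
\label{thm:lower}
Let $b\ge1$ and assume that $K$ is not a segment.
There are points $x,y\in K$ and positive constants $c$, $a_0$, $\sigma_0$, $n_0$, depending only on $K$, $m$, $p$, $q$ and $b$, such that for all $a\le a_0$, $\sigma\le\sigma_0$ and $n\ge n_0$,
\begin{align}
    \label{eq:lower_unif}
    \inf_{\hat D}\sup_{\mu\in\cM_{K,a,b,\sigma}}\EE\big[\|\hat D-D_\mu\|_{\infty,K}\big]
    &\ge c\left(\Big(\frac{\log n}{n}\Big)^{1/b}+\frac1{\sqrt n}\right),\\
    \label{eq:lower_point}
    \inf_{\hat D}\sup_{\mu\in\cM_{K,a,b,\sigma}}\EE\big[|\hat D(x,y)-D_\mu(x,y)|\big]
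    &\ge c\left(\Big(\frac1n\Big)^{1/b}+\frac1{\sqrt n}\right),
\end{align}
where $\hat D$ ranges over all estimators based on $n$ samples.
\end{theorem}

The bound~\eqref{eq:lower_point} is that of~\cite[Theorem~11]{TC}, where part of the verification is omitted. Our construction gives a complete proof of it.
The logarithm in~\eqref{eq:lower_unif} is new.
Theorems~\ref{thm:upper} and~\ref{thm:lower} together show that the minimax risks over $\cM_{K,a,b,\sigma}$ have the following orders, all attained by the empirical FDTM.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|cc}
    & $1\le b<2$ & $b\ge2$\\ \hline
    fixed endpoints & $n^{-1/2}$ & $n^{-1/b}$\\
    uniform norm & $n^{-1/2}$ & $(\log(n)/n)^{1/b}$
\end{tabular}
\end{center}

Finally, when only the standard assumption is made, the threshold $p=q+1$ in Theorem~\ref{thm:upper} cannot be moved, and $\theta$ cannot exceed $(q+1)/p$.

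\begin{proposition}
\label{prop:threshold}
Assume that $m<1$, $p\ge q+1$ and $K$ is not a segment. For $a$ small enough and $n$ large enough, the minimax risk at a suitable pair of endpoints, over all $(a,b)$-standard measures in $\cM_K$, is at least $c\log(n)\,n^{-1/2}$ if $p=q+1$ and at least $c\,n^{-(q+1)/(2p)}$ if $p>q+1$. Here $c>0$ does not depend on $n$.
\end{proposition}

\section{Taut Polygons and Stability Properties of the FDTM}
\label{sec:stability}

In this section $\mu\in\cM_K$ is fixed and $g=d_\mu^q$.
We first reduce the FDTM to polygons that no chord can improve.
We then bound their length and their curvature, and deduce the stability theorems.

\subsection{Reduction to Taut Polygons}

\begin{definition}
A polygon $[x_0,\dots,x_N]$ in $K$ is \emph{taut} for $\mu$ if consecutive vertices are distinct and
\begin{align*}
    D_\mu([x_i,x_{i+1},\dots,x_j])\le D_\mu([x_i,x_j])\qquad\text{for all }i<j~.
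\end{align*}
\end{definition}

This notion does not refer to any domain.
A \emph{subpolygon} of $P$ is obtained by deleting some of its interior vertices, possibly none or all, and we denote by $D_\mu^*(P)$ the least cost of a subpolygon of $P$.
If $P$ has distinct endpoints, then $D_\mu^*(P)$ is the cost of a taut subpolygon.
Indeed, take a subpolygon of least cost with as few vertices as possible. Replacing a part of it with a chord gives another subpolygon, and one of two equal consecutive vertices could be deleted at no cost.

\begin{lemma}
\label{lem:polygons}
For any domain $F$ and $x\ne y$ in $K$, $D_{\mu,F}(x,y)$ is the infimum of the costs of taut polygons from $x$ to $y$ with interior vertices in $F$.
\end{lemma}

This routine approximation is carried out in Appendix~\ref{app:polygons}.

\subsection{Bounding the Length and Curvature of Taut Polygons}

For $s=1$, the next lemma is a version for polygons of the bound on the length of geodesics in~\cite[Theorem~4]{TC}.
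For $s<1$ it says in addition that little of this length is spent where the DTM is small.
The proof, in Appendix~\ref{app:length}, follows the idea of~\cite{TC} of taking shortcuts within a covering of each sublevel set.

\begin{lemma}
\label{lem:length}
The function $d_\mu$ has finitely many zeros. For every $s\in(0,1]$ and every taut polygon $P$,
\begin{align*}
    \int_P d_\mu^{\,s-1}\le\frac{C(q,s)}{m^2}\,\Delta^s~.
\end{align*}
\end{lemma}

We use it to control the variation of $g$.
Let $k$ be the constant function $q\Delta^{q-1}$ if $q\ge1$, and let $k=d_\mu^{\,q-1}$ if $q<1$.
For $z\in K$ with $d_\mu(z)>0$, for $v\in[0,\Delta]$ and for $z'\in K$,
\begin{align}
    \label{eq:slope}
    |v^q-g(z)|\le k(z)\,|v-d_\mu(z)|~,
    \qquad\text{hence}\qquad
    |g(z')-g(z)|\le k(z)\,\|z'-z\|~.
\end{align}
When $q<1$ this follows from $|u^q-1|\le|u-1|$ for $u\ge0$.
Along a polygon $P$, the function $g$ is continuous, and it is locally Lipschitz with slope at most $k$ outside a finite set. Its oscillation on $P$ is therefore at most $\int_Pk$.
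Lemma~\ref{lem:length} with $s=q\wedge1$ gives a constant $C_q$, depending only on $q$, such that every taut polygon satisfies
\begin{align}
    \label{eq:Lambda}
    \int_Pk\le\Lambda~,\qquad\text{where}\qquad\Lambda=\frac{C_q\Delta^q}{m^2}~.
\end{align}

For a taut polygon $P=[x_0,\dots,x_N]$ and $1\le i\le N$, we write
\begin{align}
    \label{eq:edges}
    \ell_i=\|x_i-x_{i-1}\|~,\qquad
    u_i=\frac{x_i-x_{i-1}}{\ell_i}~,\qquad
    g_i=\frac1{\ell_i}\int_{[x_{i-1},x_i]}g~,\qquad
    I_i=\int_{[x_{i-1},x_i]}k~.
\end{align}
Thus $D_\mu(P)=\sum_i\ell_ig_i$ and $\sum_iI_i\le\Lambda$.
The next lemma shows that the weighted direction $g_iu_i$ has total variation at most $6\Lambda$.
It plays the role that positive reach plays in~\cite{T}.

\begin{lemma}[Curvature bound]
\label{lem:curvature}
If $P$ is taut, then $\|g_iu_i-g_{i+1}u_{i+1}\|\le3(I_i+I_{i+1})$ for $1\le i<N$.
\end{lemma}

\begin{proof}
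Let $L=\ell_i+\ell_{i+1}$, $I=I_i+I_{i+1}$ and $\zeta=\|u_i-u_{i+1}\|$.
Let $\gamma:[0,L]\to K$ parameterize $[x_{i-1},x_i,x_{i+1}]$ by arc length, and let $\bar\gamma:[0,L]\to K$ parameterize the chord $[x_{i-1},x_{i+1}]$ with constant speed $v$.
The squared length of the chord is $L^2-\ell_i\ell_{i+1}\zeta^2$, so
\begin{align*}
    1-v\ge\frac{\ell_i\ell_{i+1}\zeta^2}{2L^2}~.
\end{align*}
The map $\gamma-\bar\gamma$ is affine on $[0,\ell_i]$ and on $[\ell_i,L]$. It vanishes at $0$ and $L$, and it equals $\ell_i\ell_{i+1}(u_i-u_{i+1})/L$ at $\ell_i$.
Its norm is thus at most $\ell_i\ell_{i+1}\zeta/L$.
Tautness and~\eqref{eq:slope} give
\begin{align*}
    D_\mu(\gamma)\le v\int_0^Lg(\bar\gamma(s))\dd s\le v\,D_\mu(\gamma)+\frac{\ell_i\ell_{i+1}\zeta}{L}\,I~.
\end{align*}
The two displays imply $\bar g\zeta\le2I$, where $\bar g=D_\mu(\gamma)/L$.
The number $\bar g$ lies between $g_i$ and $g_{i+1}$, and $|g_i-g_{i+1}|\le I$ by the bound on the oscillation of $g$. Hence
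\begin{align*}
    \|g_iu_i-g_{i+1}u_{i+1}\|\le|g_i-\bar g|+\bar g\zeta+|\bar g-g_{i+1}|\le3I~.
\end{align*}
\end{proof}

We can now estimate the effect of moving the vertices. The summation by parts below expresses the same cancellation as in~\cite{AB,AJP,T}.

\begin{lemma}
\label{lem:perturb}
Let $P=[x_0,\dots,x_N]$ be taut, and let $P'=[x_0+h_0,\dots,x_N+h_N]$ be a polygon in $K$ with $h_0=h_N=0$.
Set $H_i=\|h_{i-1}\|+\|h_i\|$. Then
\begin{align*}
    D_\mu(P')\le D_\mu(P)+4\sum_{i=1}^NI_iH_i+\sum_{i=1}^N\frac{g_i/2+I_i}{\ell_i}\,H_i^2~.
\end{align*}
\end{lemma}

\begin{proof}
Let $\ell_i'$ be the length of the $i$-th edge of $P'$, and let $g_i'$ be the mean of $g$ along its affine parameterization.
Corresponding points of the $i$-th edges of $P$ and $P'$ are at most $H_i$ apart, so $g_i'\le g_i+I_iH_i/\ell_i$ by~\eqref{eq:slope}.
Moreover $\ell_i'\le\ell_i+H_i$, and
\begin{align*}
    \ell_i'\le\frac{\ell_i^2+(\ell_i')^2}{2\ell_i}\le\ell_i+\langle u_i,h_i-h_{i-1}\rangle+\frac{H_i^2}{2\ell_i}~.
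\end{align*}
Therefore
\begin{align*}
    \ell_i'g_i'\le\ell_ig_i+\langle g_iu_i,h_i-h_{i-1}\rangle+I_iH_i+\frac{g_i/2+I_i}{\ell_i}\,H_i^2~.
\end{align*}
It remains to sum over $i$ and to note that, by Lemma~\ref{lem:curvature},
\begin{align*}
    \sum_{i=1}^N\langle g_iu_i,h_i-h_{i-1}\rangle
    =\sum_{i=1}^{N-1}\langle g_iu_i-g_{i+1}u_{i+1},h_i\rangle
    \le3\sum_{i=1}^{N-1}(I_i+I_{i+1})\|h_i\|
    =3\sum_{i=1}^NI_iH_i~.
\end{align*}
\end{proof}

\subsection{Stability of the FDTM}
\label{sec:stab}

\subsubsection{Stability with respect to the Measure}

Part (i) below extends~\cite[Theorem~8]{TC}, which needs a lower bound on the DTM when $q<1$. The other two parts are used for estimation.

\begin{theorem}
\label{thm:measure}
Let $\mu,\nu\in\cM_K$, let $F$ be a domain, and set $\eta=\Delta^{-p}\|d_\mu^p-d_\nu^p\|_{\infty,K}$.
Then $\|D_{\mu,F}-D_{\nu,F}\|_{\infty,K}$ is bounded by each of the following quantities:
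\begin{enumerate}[(i)]
    \item $\Lambda\|d_\mu-d_\nu\|_{\infty,K}$, and hence $\Lambda m^{-1/p}W_p(\mu,\nu)$;
    \item $C(p,q)\,m^{-2}\Delta^{q+1}(\Delta/\sigma)^{(p-q)\vee0}\,\eta$, if $\min d_\mu\ge\sigma>0$;
    \item $C(p,q,\theta)\,m^{-2}\Delta^{q+1}\eta^\theta$, if $0<\theta\le1$ and $\theta<(q+1)/p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:polygons}, $D_{\nu,F}-D_{\mu,F}$ is at most the supremum of $\int_P|d_\nu^q-d_\mu^q|$ over the polygons $P$ that are taut for $\mu$. The same holds with $\mu$ and $\nu$ exchanged.
Part (i) then follows from~\eqref{eq:slope} and~\eqref{eq:Lambda}.

Note that $\eta\le1$.
If $q\ge p$, then $|d_\nu^q-d_\mu^q|\le(q/p)\Delta^q\eta$ on $K$, and Lemma~\ref{lem:length} with $s=1$ gives (ii) and (iii).
Now let $q<p$. For $\theta\in[q/p,1]$ and $v\ge0$ we have $|v^{q/p}-1|\le\min(|v-1|,|v-1|^{q/p})\le|v-1|^\theta$.
Taking $v=d_\nu^p/d_\mu^p$ shows that, at the points of $K$ where $d_\mu>0$,
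\begin{align}
    \label{eq:powers}
    |d_\nu^q-d_\mu^q|\le d_\mu^{\,q-\theta p}\,(\Delta^p\eta)^\theta~.
\end{align}
For (ii), take $\theta=1$. The right-hand side is at most $\sigma^{q-p}\Delta^p\eta$, and Lemma~\ref{lem:length} with $s=1$ bounds the length of the polygons that are taut for either measure.
For (iii), we may assume $\theta\ge q/p$ because $\eta\le1$. We integrate~\eqref{eq:powers} using Lemma~\ref{lem:length} with $s=q+1-\theta p\in(0,1]$, and then exchange $\mu$ and $\nu$.
\end{proof}

\subsubsection{Stability with respect to the Domain}

The quadratic term in Lemma~\ref{lem:perturb} is large when $P$ has short edges, and on an arbitrary domain we cannot choose the spacing of the vertices.
We avoid this term by moving the vertices continuously and optimizing again at each instant, as in the classical envelope theorem.

\begin{proposition}
\label{prop:deform}
Let $P_0=[x,z_1,\dots,z_J,y]$ and $P_1=[x,z_1',\dots,z_J',y]$ be polygons in $K$, with $x\ne y$ and $\|z_j-z_j'\|\le\epsilon$ for all $j$. Then $D_\mu^*(P_1)\le D_\mu^*(P_0)+8\Lambda\epsilon$.
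\end{proposition}

\begin{proof}
For $s\in[0,1]$, let $P_s$ be the polygon from $x$ to $y$ with interior vertices $(1-s)z_j+sz_j'$, and let $\phi(s)=D_\mu^*(P_s)$.
The function $\phi$ is continuous, being the minimum of $2^J$ continuous functions.
Fix $s<1$ and a taut subpolygon of $P_s$ with cost $\phi(s)$.
For $0<\tau\le1-s$, compare it with the subpolygon of $P_{s+\tau}$ that uses the same indices.
Lemma~\ref{lem:perturb} applies with $H_i\le2\epsilon\tau$ and gives
\begin{align*}
    \phi(s+\tau)\le\phi(s)+8\Lambda\epsilon\tau+A_s\tau^2~,
\end{align*}
where $A_s$ is finite and does not depend on $\tau$.
The upper right Dini derivative of $\phi$ is thus at most $8\Lambda\epsilon$ at every point of $[0,1)$.
As $\phi$ is continuous, $\phi(1)\le\phi(0)+8\Lambda\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Let $P_0$ be a polygon from $x$ to $y$ with interior vertices in $F$. Form $P_1$ by moving each of them to a nearest point of $G$.
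Every subpolygon of $P_1$ is admissible for $G$, so
\begin{align*}
    D_{\mu,G}(x,y)\le D_\mu^*(P_1)\le D_\mu(P_0)+8\Lambda\,\haus(F,G)~.
\end{align*}
Take the infimum over $P_0$ using Lemma~\ref{lem:polygons}, and then exchange $F$ and $G$.
\end{proof}

\subsubsection{Averaged Stability}

In the preceding proof the optimal subpolygons depend on $G$, so it does not give Theorem~\ref{thm:averaged}.
We need a single polygon, chosen before $G$, whose quadratic term is under control.
We find it by pushing each vertex a distance $t$ into a new dimension of its own.
This makes short edges expensive. On the other hand $\Lambda$ does not depend on the dimension, so the optimal cost grows by only $O(t)$.
An optimal lifted polygon therefore cannot have many short edges.

\begin{proof}[Proof of Theorem~\ref{thm:averaged}]
Let $\tilde\Lambda=2^q\Lambda$.
Choose a polygon $[x,z_1,\dots,z_J,y]$ with $z_j\in F$ and with cost at most $D_{\mu,F}(x,y)+\tilde\Lambda t$.
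Identify $\RR^d$ with $\RR^d\times\{0\}\subset\RR^d\times\RR^J$, let $e_1,\dots,e_J$ be the canonical basis of $\RR^J$, and set $\tilde z_j=(z_j,te_j)$.
Regard $\mu$ as a measure on $\RR^{d+J}$.
Its DTM extends the original one and satisfies $d_\mu(z,v)\ge d_\mu(z)$, because projecting a point onto $\RR^d$ brings it closer to every point of $\supp(\mu)$.
The convex set $K\times\operatorname{conv}\{0,te_1,\dots,te_J\}$ has diameter at most $2\Delta$.
All the previous results apply in this set, with $\tilde\Lambda$ in place of $\Lambda$.

By Proposition~\ref{prop:deform}, $[x,\tilde z_1,\dots,\tilde z_J,y]$ has a taut subpolygon $P=[x_0,\dots,x_N]$ such that
\begin{align}
    \label{eq:lift}
    D_\mu(P)\le D_{\mu,F}(x,y)+9\tilde\Lambda t~.
\end{align}
If $N=1$, then $P=[x,y]$ is admissible for every $G$, and any $\pi$ works.
Assume that $N\ge2$ and use the notation~\eqref{eq:edges} for $P$.
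Let $\bar P=[\bar x_0,\dots,\bar x_N]$ be the projection of $P$ onto $\RR^d$, with edge lengths $\bar\ell_i$.
Each edge of $P$ has at least one lifted endpoint, and different vertices are lifted in orthogonal directions.
Hence $\ell_i^2\ge\bar\ell_i^{\,2}+t^2$, which gives $\ell_i\ge t$ and $\ell_i-\bar\ell_i\ge t^2/(2\ell_i)$.
Since $\bar P$ is admissible for $F$ and projection does not increase the DTM, $D_{\mu,F}(x,y)\le D_\mu(\bar P)\le\sum_i\bar\ell_ig_i$.
Comparing with~\eqref{eq:lift}, we get $\sum_i(\ell_i-\bar\ell_i)g_i\le9\tilde\Lambda t$, and so
\begin{align*}
    \sum_{i=1}^N\frac{g_i}{2\ell_i}\le\frac{9\tilde\Lambda}{t}~.
\end{align*}
The positive numbers $c_i=2I_i/t+(g_i/2+I_i)/\ell_i$ thus have sum at most $12\tilde\Lambda/t$.
Let $\pi$ be the probability measure that gives the points $\bar x_1,\dots,\bar x_{N-1}\in F$ weights proportional to $c_i+c_{i+1}$.

Now let $G$ be a domain. Move each interior vertex $x_i$ of $P$ to a point of $G$ nearest to $\bar x_i$.
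The resulting polygon lies in $K$ and is admissible for $G$, and the displacements satisfy $\|h_i\|^2=t^2+\dist(\bar x_i,G)^2$.
Apply Lemma~\ref{lem:perturb} with the bounds $4H_i\le2t+2H_i^2/t$ and $H_i^2\le2\|h_{i-1}\|^2+2\|h_i\|^2$. This gives
\begin{align*}
    D_{\mu,G}(x,y)
    &\le D_\mu(P)+2\tilde\Lambda t+2\sum_{i=1}^{N-1}(c_i+c_{i+1})\|h_i\|^2\\
    &\le D_{\mu,F}(x,y)+11\tilde\Lambda t+\frac{48\tilde\Lambda}{t}\left(t^2+\int\dist(z,G)^2\,\pi(\mathrm{d}z)\right).
\end{align*}
\end{proof}

\section{Estimating the FDTM}
\label{sec:estimation}

\subsection{Theoretical Convergence Rate}

We need two probabilistic estimates, both proved in Appendix~\ref{app:estimation}.
The first takes the place of the bound from~\cite{CMM} used in~\cite{TC}, which is the source of the factor $d\log(n)$ and of the connectedness assumption there.

\begin{proposition}
\label{prop:dtm}
For every $\mu\in\cM_K$ and $n\ge1$,
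\begin{align*}
    \EE\big[\|d_\mu^p-d_{\hat\mu_n}^p\|_{\infty,K}\big]\le\frac{20\,p\,\Delta^p}{m\sqrt n}~.
\end{align*}
Moreover, $\|d_\mu^p-d_\nu^p\|_{\infty,K}\le\Delta^p\dtv(\mu,\nu)/m$ for all $\nu\in\cM_K$, where $\dtv(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$.
\end{proposition}

The second is classical in support estimation; see for instance~\cite{CGLM}.

\begin{proposition}
\label{prop:support}
If $\mu$ is $(a,b)$-standard and $n\ge3$, then
\begin{align*}
    \sup_{z\in\supp(\mu)}\EE\big[\dist(z,\XX_n)^2\big]\le\frac{2}{(an)^{2/b}}
    \qquad\text{and}\qquad
    \EE\big[\haus(\supp(\mu),\XX_n)\big]\le4\Big(\frac{\log n}{an}\Big)^{1/b}.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Almost surely $\XX_n\subset\supp(\mu)$, so $D_{\mu,\XX_n}\ge D_\mu$ and
\begin{align*}
    |D_\mu-D_{\hat\mu_n}|\le(D_{\mu,\XX_n}-D_\mu)+\|D_{\mu,\XX_n}-D_{\hat\mu_n,\XX_n}\|_{\infty,K}~.
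\end{align*}
We bound the second term with Theorem~\ref{thm:measure}. In case (i) we use its part (ii). In the other two cases we use its part (iii), with $\theta=1$ when $p<q+1$.
By Proposition~\ref{prop:dtm} and Jensen's inequality, $\EE[\eta^\theta]\le20p\,m^{-1}n^{-\theta/2}$ for $0<\theta\le1$.
The second term thus has expectation at most $Cm^{-3}\Delta^{q+1}\rho_n$.

For~\eqref{eq:upper_unif}, we bound the first term by Theorem~\ref{thm:domain} and Proposition~\ref{prop:support}.
For~\eqref{eq:upper_point}, fix $x,y\in K$ and let $t=(an)^{-1/b}$.
If $t>\Delta$, the first term is at most $\Delta^{q+1}\le\Delta^qt$.
Otherwise we apply Theorem~\ref{thm:averaged} with $F=\supp(\mu)$. The measure $\pi$ is deterministic, so Proposition~\ref{prop:support} yields
\begin{align*}
    \EE\big[D_{\mu,\XX_n}(x,y)-D_\mu(x,y)\big]
    \le\frac{C\Delta^q}{m^2}\left(t+\frac1t\int\EE\big[\dist(z,\XX_n)^2\big]\,\pi(\mathrm{d}z)\right)
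    \le\frac{3C\Delta^q}{m^2}\,t~.
\end{align*}
\end{proof}

\subsection{Minimax Lower Bound}
\label{sec:lower}

We use the following form of Le Cam's method~\cite{Yu}, whose proof is recalled in Appendix~\ref{app:lower}.
In its statement, $\|\cdot\|_*$ is either the norm $\|\cdot\|_{\infty,K}$ or the absolute value at a fixed pair of endpoints.

\begin{lemma}
\label{lem:lecam}
Let $\nu_0,\dots,\nu_N\in\cM_K$ satisfy $\|D_{\nu_j}-D_{\nu_0}\|_*\ge2s$ for $1\le j\le N$.
Assume that $\frac1N\sum_{j=1}^N\nu_j^{\otimes n}$ has a density $Z$ with respect to $\nu_0^{\otimes n}$, and that $\int Z^2\dd\nu_0^{\otimes n}\le2$.
Then every estimator $\hat D$ satisfies $\max_{0\le j\le N}\EE_{\nu_j}\|\hat D-D_{\nu_j}\|_*\ge s/4$.
\end{lemma}

A convex set that is not a segment contains a square.
A similarity of ratio $r$ multiplies the FDTM by $r^{q+1}$, $\sigma$ by $r$ and $a$ by $r^{-b}$.
We may therefore assume that $K$ contains the unit square spanned by the first two basis vectors $e_1,e_2$ of $\RR^d$.
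From now on, constants may depend on $K$, $m$, $p$, $q$ and $b$.

Let $\lambda$ be the uniform probability measure on the segment $S=[0,e_1]$.
As in~\cite{TC}, the idea is to add to the support a piece of length $\epsilon$ and mass $\epsilon^b$ that opens a cheaper path.
To gain a logarithm we need many such pieces, each acting on its own pair of endpoints.
The next lemma, proved in Appendix~\ref{app:lower}, shows that short slanted spikes attached to $S$ behave in this way.

\begin{lemma}
\label{lem:spike}
There are constants $\ell,\alpha,\beta\in(0,1]$ and $c_1>0$ with the following properties.
Let $x\in[0,\frac m8e_1]$, let $y=x+\ell e_2$, and let $F$ be a domain.
\begin{enumerate}[(i)]
    \item If $\langle z-x,e_2\rangle\le\beta\|z-x\|$ for all $z\in F$, then $D_{\lambda,F}(x,y)=D_\lambda([x,y])$.
    \item If $0<\epsilon\le\min(\frac\ell2,\frac m8)$ and $x+\epsilon(\alpha e_1+e_2)\in F$, then $D_{\lambda,F}(x,y)\le D_\lambda([x,y])-c_1\epsilon$.
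\end{enumerate}
\end{lemma}

\begin{example}[A comb with a missing tooth]
\label{ex:comb}
Let $b\ge2$, let $\epsilon>0$ be small, and let $1\le N\le\epsilon^{-1/2}$ be an integer. Set $w=\epsilon^b$, so that $Nw\le\epsilon^{3/2}$.
For $1\le j\le N$, let
\begin{align*}
    x_j=\frac{m(j-1)}{8N}\,e_1~,\qquad y_j=x_j+\ell e_2~,\qquad T_j=[x_j,\,x_j+\epsilon(\alpha e_1+e_2)]~,
\end{align*}
and let $\omega_j$ be the uniform probability measure on $T_j$.
Define $\nu_0=(1-Nw)\lambda+w\sum_j\omega_j$ and $\nu_j=(\nu_0-w\omega_j)/(1-w)$.
The teeth $T_j$ are disjoint, and $\nu_j$ is $\nu_0$ conditioned on the complement of $T_j$.
\end{example}

\begin{example}[A tilted density]
\label{ex:tilt}
For $0\le\tau\le\frac12$, let $\lambda_\tau$ be the measure on $S$ with density $ue_1\mapsto1+\tau(1-2u)$ with respect to $\lambda$.
\end{example}

\begin{lemma}
\label{lem:model}
For $\epsilon$ small enough, all the measures in Examples~\ref{ex:comb} and~\ref{ex:tilt} belong to $\cM_{K,a,b,\sigma}$ whenever $a\le8^{-b}$ and $\sigma\le m/32$.
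Moreover, $D_\lambda(0,\ell e_2)-D_{\lambda_\tau}(0,\ell e_2)\ge c_2\tau$ for a constant $c_2>0$.
\end{lemma}

This verification and the proof of Proposition~\ref{prop:threshold} are also in Appendix~\ref{app:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $x=0$ and $y=\ell e_2$.
We first apply Lemma~\ref{lem:lecam} to $\lambda$ and $\lambda_\tau$ with $\tau=1/(2\sqrt n)$.
The second moment of $Z$ is $(1+\tau^2/3)^n\le2$, so by Lemma~\ref{lem:model} both risks are at least a constant times $n^{-1/2}$.
This proves the theorem for $b<2$, since $n^{-1/2}$ is then the dominant term.

Let $b\ge2$, and consider Example~\ref{ex:comb} with $\epsilon$ smaller than a suitable constant.
If $z\in T_i$ and $i\ne j$, then
\begin{align*}
    \langle z-x_j,e_2\rangle\le\epsilon
    \qquad\text{and}\qquad
    \|z-x_j\|\ge\frac{m\sqrt\epsilon}{8}-2\epsilon\ge\frac\epsilon\beta~.
\end{align*}
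So Lemma~\ref{lem:spike}(i) applies at $x_j$ to the domain $\supp(\nu_j)$, while Lemma~\ref{lem:spike}(ii) applies to $\supp(\nu_0)$.
Each of the measures $\nu=\nu_0,\dots,\nu_N$ satisfies $\dtv(\nu,\lambda)\le Nw\le\epsilon^{3/2}$.
By Theorem~\ref{thm:measure}(ii) and Proposition~\ref{prop:dtm}, $\|D_{\nu,F}-D_{\lambda,F}\|_{\infty,K}\le C\epsilon^{3/2}$ for every domain $F$. Hence
\begin{align}
    \label{eq:separation}
    D_{\nu_j}(x_j,y_j)-D_{\nu_0}(x_j,y_j)\ge c_1\epsilon-2C\epsilon^{3/2}\ge\frac{c_1}2\,\epsilon
    \qquad\text{for }1\le j\le N~.
\end{align}

The density $Z_j$ of $\nu_j^{\otimes n}$ with respect to $\nu_0^{\otimes n}$ equals $(1-w)^{-n}$ if no sample falls in $T_j$, and $0$ otherwise.
Under $\nu_0^{\otimes n}$ we thus have $\EE[Z_j^2]=(1-w)^{-n}\le e^{2nw}$, and $\EE[Z_iZ_j]=(1-2w)^n(1-w)^{-2n}\le1$ for $i\ne j$.
The moment condition of Lemma~\ref{lem:lecam} therefore holds whenever
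\begin{align}
    \label{eq:moment}
    e^{2nw}\le N+1~.
\end{align}

For~\eqref{eq:lower_point}, take $N=1$ and $w=1/(4n)$. Then~\eqref{eq:moment} holds, $(x_1,y_1)=(x,y)$, and $\epsilon=(4n)^{-1/b}$.
For~\eqref{eq:lower_unif}, take $w=\log(n)/(8bn)$, $\epsilon=w^{1/b}$ and $N=\lfloor\epsilon^{-1/2}\rfloor$. Then~\eqref{eq:moment} holds because
\begin{align*}
    e^{2nw}=n^{1/(4b)}\le\Big(\frac{8bn}{\log n}\Big)^{1/(2b)}\le N+1~.
\end{align*}
In both cases $\epsilon$ is small for $n$ large, and Lemma~\ref{lem:lecam} with~\eqref{eq:separation} bounds the risk from below by $c_1\epsilon/16$.
Together with the first paragraph, this proves the theorem.
\end{proof}

\section{Conclusion}

The FDTM is Lipschitz with respect to its domain and to its measure, for every $q>0$ and with constants independent of the ambient dimension.
As a consequence, the estimator of Taupin and Chazal is minimax optimal in every intrinsic dimension, both uniformly and at fixed endpoints.

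Two questions are not addressed here.
We do not claim that the powers of $m$ in our bounds are optimal, and they matter if one lets $m\to0$ to approach the Fermat distance.
Also, like the main theorem of~\cite{TC}, our results concern the complete graph with exact weights. It would be useful to know how sparse this graph can be made while keeping the optimal rate.

\appendix

\section{Details on Taut Polygons}

\subsection{Polygonal Approximation}
\label{app:polygons}

\begin{proof}[Proof of Lemma~\ref{lem:polygons}]
A polygon with interior vertices in $F$ is admissible, and it has a taut subpolygon of no greater cost.
It is therefore enough to approximate an admissible path by such polygons.

Let $\gamma:[0,L]\to\RR^d$ be admissible and parameterized by arc length. The set $T=\gamma^{-1}(F)\cup\{0,L\}$ is closed.
Cut $[0,L]$ into finitely many closed intervals of length at most $r$. In each interval that meets $T$, select the first and the last point of $T$.
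The images of the selected times form a polygon $P$ from $x$ to $y$ with interior vertices in $F$.

Let $s<s'$ be consecutive selected times.
If $(s,s')$ does not meet $T$, then $\gamma$ coincides with its chord on $[s,s']$.
Otherwise a point of $T\cap(s,s')$ lies between the two selected points of its interval, so $s'-s\le r$.
The arc and its chord then stay within distance $r$ of $\gamma(s)$, and the chord is not longer than the arc.
The cost of the chord thus exceeds that of the arc by at most $2(s'-s)\omega(r)$, where $\omega$ is the modulus of continuity of $g$ on the convex hull of $\gamma$.
Hence $D_\mu(P)\le D_\mu(\gamma)+2L\omega(r)$, and we let $r\to0$.
\end{proof}

\subsection{Upper Bound on the Weighted Length}
\label{app:length}

We recall two properties of the sublevel sets $L_\delta=\{d_\mu<\delta\}$, with their short proof.

\begin{lemma}[\cite{TC}]
\label{lem:cover}
For $\delta>0$, the set $L_\delta$ is covered by at most $2/m$ open balls of radius $4\delta$ centered in $L_\delta$. Any segment meets $L_\delta$ in a set of length at most $16\delta/m$.
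\end{lemma}

\begin{proof}
If $z\in L_\delta$, then $\delta_{\mu,m/2}(z)^p\le2d_\mu(z)^p<(2\delta)^p$, so $\mu(\cB(z,2\delta))\ge m/2$.
A $4\delta$-separated subset of $L_\delta$ thus has at most $2/m$ points, and a maximal one gives the covering.
A segment meets each ball in length at most $8\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
Letting $\delta\to0$ in Lemma~\ref{lem:cover} shows that $d_\mu$ has at most $2/m$ zeros.

Let $P=[x_0,\dots,x_N]$ be taut.
For $\delta\in\{2^{1-j}\Delta:j\ge0\}$, say that an edge $E$ of $P$ has \emph{level} $\delta$ if $\delta/2\le\max_Ed_\mu<\delta$.
Each edge has exactly one level.
For an edge of level $\delta$, let $l(E)=\min(|E|,\delta/4)$.
Consider a subsegment of $E$ of length $l(E)$ that contains a point where $d_\mu$ is maximal. On it $d_\mu\ge\delta/4$, so
\begin{align}
    \label{eq:edge_lower}
    D_\mu(E)\ge(\delta/4)^q\,l(E)~.
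\end{align}
We also claim that
\begin{align}
    \label{eq:edge_upper}
    \int_Ed_\mu^{\,s-1}\le\frac{128}{m(1-2^{-s})}\,\delta^{s-1}\,l(E)~.
\end{align}
If $|E|\le\delta/4$, this holds because $d_\mu\ge\delta/4$ on all of $E$.
Otherwise $l(E)=\delta/4$. We split $E$ according to the dyadic size of $d_\mu$ and use Lemma~\ref{lem:cover} to get
\begin{align*}
    \int_Ed_\mu^{\,s-1}\le\sum_{i\ge0}\frac{16\cdot2^{-i}\delta}{m}\,(2^{-i-1}\delta)^{s-1}\le\frac{32\,\delta^s}{m(1-2^{-s})}~,
\end{align*}
which is~\eqref{eq:edge_upper}.

Now fix $\delta$. Every edge of level $\delta$ starts in one of the balls that cover $L_\delta$.
Let $B$ be such a ball, and let $x_i$ and $x_j$ be the first and last vertices of $P$ in $B$.
Since $d_\mu\le5\delta$ on $B$, tautness gives
\begin{align*}
    D_\mu([x_i,\dots,x_j])\le D_\mu([x_i,x_j])\le8\delta\,(5\delta)^q~.
\end{align*}
All the edges that start in $B$ are part of $[x_i,\dots,x_j]$, except the one that starts at $x_j$.
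By~\eqref{eq:edge_lower}, the sum of $l(E)$ over the edges of level $\delta$ that start in $B$ is at most $8\cdot20^q\delta+\delta/4\le9\cdot20^q\delta$.
There are at most $2/m$ balls, so~\eqref{eq:edge_upper} yields
\begin{align*}
    \sum_{E\text{ of level }\delta}\ \int_Ed_\mu^{\,s-1}\le\frac{2304\cdot20^q}{m^2(1-2^{-s})}\,\delta^s~.
\end{align*}
Summing this geometric series over $\delta=2^{1-j}\Delta$ completes the proof.
\end{proof}

\section{Convergence of the Empirical DTM and of the Sample}
\label{app:estimation}

The proof of Proposition~\ref{prop:dtm} combines the variational formula of~\cite{RU} for integrated quantiles with a Rademacher argument of the kind used for clustering in Hilbert spaces~\cite{BDL}.
Let $\xi_1,\dots,\xi_n$ be independent uniform signs. Besides symmetrization, we use two classical facts.
\begin{itemize}
    \item \emph{Contraction}~\cite[Theorem~4.12]{LT}. If $V\subset\RR^n$ is bounded and $\varphi$ is $L$-Lipschitz with $\varphi(0)=0$, then $\EE\sup_{v\in V}|\sum_i\xi_i\varphi(v_i)|\le2L\,\EE\sup_{v\in V}|\sum_i\xi_iv_i|$.
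    \item \emph{Schoenberg's embedding}~\cite{Sch}. For $0<p\le2$, there is a map $\psi$ from $\RR^d$ to a Hilbert space such that $\|\psi(x)-\psi(z)\|^2=\|x-z\|^p$ for all $x,z$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:dtm}]
By scaling, assume that $\Delta=1$. For $x\in K$, the function $Q(u)=\delta_{\mu,u}(x)^p\in[0,1]$ is the quantile function of $\|x-X_1\|^p$.
For any $\tau\in[0,1]$,
\begin{align*}
    m\tau-\int_0^1(\tau-Q(u))_+\dd u\le m\tau-\int_0^m(\tau-Q(u))\dd u=m\,d_\mu(x)^p~,
\end{align*}
with equality when $\tau=\sup_{u<m}Q(u)$. Writing $f_{x,\tau}(z)=(\tau-\|x-z\|^p)_+$, we obtain $m\,d_\mu(x)^p=\max_{\tau\in[0,1]}\big(m\tau-\int f_{x,\tau}\dd\mu\big)$.
Hence, for all $\nu\in\cM_K$,
\begin{align}
    \label{eq:variational}
    m\,\|d_\mu^p-d_\nu^p\|_{\infty,K}\le\sup_{x\in K,\ \tau\in[0,1]}\left|\int f_{x,\tau}\dd(\mu-\nu)\right|.
\end{align}
Since $0\le f_{x,\tau}\le1$, this gives the bound in total variation.

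Take $\nu=\hat\mu_n$ in~\eqref{eq:variational}. Symmetrization, followed by contraction with $\varphi(v)=v_+$, gives
\begin{align*}
    m\,\EE\|d_\mu^p-d_{\hat\mu_n}^p\|_{\infty,K}
    \le\frac4n\,\EE\sup_{x,\tau}\Big|\sum_i\xi_i\big(\tau-\|x-X_i\|^p\big)\Big|
    \le\frac4n\big(\sqrt n+R_p\big)~,
\end{align*}
where $R_p=\EE\sup_{x\in K}\big|\sum_i\xi_i\|x-X_i\|^p\big|$.
If $p\le2$, translate $\psi$ so that it vanishes at a point of $K$. Then $\|\psi\|\le1$ on $K$, and expanding the square gives
\begin{align*}
    R_p\le\EE\Big|\sum_i\xi_i\Big|+2\,\EE\Big\|\sum_i\xi_i\psi(X_i)\Big\|+\EE\Big|\sum_i\xi_i\|\psi(X_i)\|^2\Big|\le4\sqrt n~.
\end{align*}
If $p>2$, the map $v\mapsto v^{p/2}$ is $\frac p2$-Lipschitz on $[0,1]$, so $R_p\le pR_2$ by contraction.
In both cases $R_p\le4p\sqrt n$, and $4(1+4p)\le20p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
Let $t=(an)^{-1/b}$ and, for $z\in\supp(\mu)$, let $Y_z=(\dist(z,\XX_n)/t)^b$.
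For all $r>0$ we have $\PP(\dist(z,\XX_n)\ge r)=(1-\mu(\cB(z,r)))^n\le e^{-nar^b}$, that is, $\PP(Y_z\ge v)\le e^{-v}$.
Thus $\EE[Y_z^{2/b}]\le\Gamma(1+2/b)\le2$, which is the first bound.

Let $A$ be a maximal $t$-separated subset of $\supp(\mu)$.
The balls $\cB(z,t/2)$ with $z\in A$ are disjoint and have mass at least $2^{-b}/n$, so $|A|\le2^bn$.
A union bound gives $\EE[\max_{z\in A}Y_z]\le1+\log|A|\le(2+b)\log n$.
Finally $\haus(\supp(\mu),\XX_n)\le t+t\max_{z\in A}Y_z^{1/b}$, and we conclude by Jensen's inequality and $(2+b)^{1/b}\le3$.
\end{proof}

\section{Details on the Lower Bounds}
\label{app:lower}

We keep the normalization and the notation of Section~\ref{sec:lower}.

\begin{proof}[Proof of Lemma~\ref{lem:lecam}]
The total variation distance between $\nu_0^{\otimes n}$ and the mixture is $\frac12\int|Z-1|\dd\nu_0^{\otimes n}\le\frac12$, by the Cauchy--Schwarz inequality.
Let $A$ be the event $\|\hat D-D_{\nu_0}\|_*\ge s$. Then $\nu_0^{\otimes n}(A)+\frac1N\sum_{j\ge1}\nu_j^{\otimes n}(A^c)\ge\frac12$.
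On $A^c$ we have $\|\hat D-D_{\nu_j}\|_*\ge s$ for all $j\ge1$.
Under one of the measures $\nu_0,\dots,\nu_N$, the error is therefore at least $s$ with probability at least $\frac14$.
\end{proof}

The next two proofs use the following remark:
\begin{align}
    \label{eq:dtm_lower}
    \text{if }\nu(\cB(z,r))\le4r+\frac m4\text{ for all }z\text{ and }r\text{, then }\min d_\nu\ge\frac m{32}~.
\end{align}
Indeed, balls of radius $m/16$ then have mass at most $m/2$, so $\delta_{\nu,u}\ge m/16$ for $u\ge m/2$.

\begin{proof}[Proof of Lemma~\ref{lem:spike}]
Let $g=d_\lambda^q$. By~\eqref{eq:dtm_lower}, there are positive constants $g_-$, $g_+$ and $\kappa$ such that, on $K$, $g_-\le g\le g_+$ and $g$ is $\kappa$-Lipschitz.
For $(t,s)\in[0,\frac m4]\times[0,1]$, the portion of $S$ of mass $m$ nearest to $te_1+se_2$ is $[0,me_1]$. Hence
\begin{align*}
    d_\lambda(te_1+se_2)^p=\frac1m\int_{-t}^{m-t}(v^2+s^2)^{p/2}\dd v~.
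\end{align*}
The derivative in $t$ is $\frac1m\big((t^2+s^2)^{p/2}-((m-t)^2+s^2)^{p/2}\big)$, which is continuous and negative on this rectangle.
By compactness, $\partial_tg\le-c_0$ there for some $c_0>0$. We set
\begin{align*}
    \ell=\min\Big(1,\frac{g_-}\kappa\Big)~,\qquad
    \beta=\frac{g_-}{2g_+}~,\qquad
    \alpha=\min\Big(1,\frac{c_0\ell}{4g_+}\Big)~,\qquad
    c_1=\frac{c_0\alpha\ell}4~.
\end{align*}

(i) Consider a polygon from $x$ to $y$ whose last interior vertex is $z\in F$.
The part from $x$ to $z$ costs at least $g_-\|z-x\|$.
The mean $\bar g(z)=\int_0^1g((1-v)z+vy)\dd v$ is $\frac\kappa2$-Lipschitz in $z$, and $\|y-z\|\ge\langle y-z,e_2\rangle\ge\ell-\beta\|z-x\|$.
The last edge therefore costs
\begin{align*}
    \|y-z\|\,\bar g(z)\ge\ell\,\bar g(x)-\Big(\frac{\kappa\ell}2+\beta g_+\Big)\|z-x\|\ge D_\lambda([x,y])-g_-\|z-x\|~.
\end{align*}
The total cost is at least $D_\lambda([x,y])$, and we conclude by Lemma~\ref{lem:polygons}.

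(ii) Let $h$ be affine on $[0,\epsilon]$ and on $[\epsilon,\ell]$, with $h(0)=h(\ell)=0$ and $h(\epsilon)=\alpha\epsilon$.
The path $\gamma(s)=x+h(s)e_1+se_2$ is admissible for $F$ and stays in the above rectangle.
We have $\int_0^\ell h=\alpha\epsilon\ell/2$ and $\int_0^\ell(h')^2\le2\alpha^2\epsilon$. Using $\sqrt{1+(h')^2}\le1+(h')^2/2$, we get
\begin{align*}
    D_\lambda(\gamma)
    \le\int_0^\ell\big(g(x+se_2)-c_0h(s)\big)\dd s+\frac{g_+}2\int_0^\ell(h')^2
    \le D_\lambda([x,y])-\frac{c_0\alpha\ell}2\,\epsilon+g_+\alpha^2\epsilon~,
\end{align*}
which is at most $D_\lambda([x,y])-c_1\epsilon$ by the choice of $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Assume that $\epsilon\le m/8$, so that $Nw\le m/4$. Let $\nu$ be any of the measures in the two examples.
Its support is connected and lies in the unit square, and~\eqref{eq:dtm_lower} applies to it.

We check that $\nu(\cB(z,r))\ge(r/4)^b$ for $z\in\supp(\nu)$ and $r\le1$.
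Since $\nu\ge\lambda/2$, this mass is at least $r/2$ when $z\in S$.
Now let $z$ lie on a tooth $T_i$ contained in the support, so that $\nu\ge w\omega_i$ and $|T_i|\le2\epsilon$.
If $r\le4\epsilon$, the mass is at least $wr/(4\epsilon)\ge w\,(r/(4\epsilon))^b=(r/4)^b$.
If $r\ge4\epsilon$, the ball contains $\cB(x_i,r/2)$, which has mass at least $r/4$.
This proves the claim. Balls of radius $2$ centered on the support have mass $1$, so $\nu(\cB(z,r))\ge\min(1,(r/8)^b)$ for all $r>0$.

For the last assertion, let $Q$ be the quantile function of $\lambda_\tau$, viewed as a measure on $[0,1]$.
It satisfies $u=Q(u)+\tau Q(u)(1-Q(u))$.
Hence $u/2\le Q(u)\le u$ for all $u$, and $u-Q(u)\ge\tau m/16$ for $u\in[\frac m4,\frac m2]$.
For $s\in[0,1]$,
\begin{align*}
    d_\lambda(se_2)^p-d_{\lambda_\tau}(se_2)^p=\frac1m\int_0^m\Big((u^2+s^2)^{p/2}-(Q(u)^2+s^2)^{p/2}\Big)\dd u\ge c\tau~,
\end{align*}
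because the integrand is nonnegative and the derivative of $v\mapsto(v^2+s^2)^{p/2}$ has a positive lower bound for $v\in[\frac m8,1]$ and $s\in[0,1]$.
Both DTMs take values in $[\frac m{32},\Delta]$, so their $q$-th powers also differ by at least a constant times $\tau$.
Integrating over $s\in[0,\ell]$ and applying Lemma~\ref{lem:spike}(i) with $F=S$, we obtain
\begin{align*}
    D_{\lambda_\tau}(0,\ell e_2)\le D_{\lambda_\tau}([0,\ell e_2])\le D_\lambda([0,\ell e_2])-c_2\tau=D_\lambda(0,\ell e_2)-c_2\tau~.
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
For $0\le\tau\le m/2$, let $\mu_\tau$ put mass $m-\tau$ at $0$ and mass $1-m+\tau$ at $e_1$.
These measures are $(a,b)$-standard for $a\le\min(m/2,1-m)$.
Every polygon from $0$ to $e_1/2$ with interior vertices in $\{0,e_1\}$ covers the segment $[0,e_1/2]$, so this segment is optimal. Therefore
\begin{align*}
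    D_{\mu_\tau}(0,e_1/2)-D_{\mu_0}(0,e_1/2)
    =\int_0^{1/2}\left(\Big(t^p+\frac\tau m\big((1-t)^p-t^p\big)\Big)^{q/p}-t^q\right)\dd t~.
\end{align*}
The integrand is nonnegative, and it is at least $c\,\tau t^{q-p}$ for $\tau^{1/p}\le t\le\frac14$.
For small $\tau$, the integral is thus at least a constant times $\tau\log(1/\tau)$ if $p=q+1$, and a constant times $\tau^{(q+1)/p}$ if $p>q+1$.
We apply Lemma~\ref{lem:lecam} to $\mu_0$ and $\mu_\tau$ with $\tau=\frac12\sqrt{m(1-m)/n}$, for which the second moment of $Z$ is $(1+\frac1{4n})^n\le2$.
\end{proof}

\end{document}
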